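\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Linearity of Lie groups in continuous inverse algebras]
{A short proof of the linearity theorem for Lie groups in continuous inverse algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

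\begin{abstract}
Belti\c t\u a and Neeb showed that a connected finite-dimensional Lie group
is a matrix group as soon as it has enough continuous homomorphisms into
unit groups of FC-complete continuous inverse algebras. We give a short proof.
In place of their theorem on commutativity modulo the Jacobson radical, we
apply Lie's Theorem once in a simple quotient algebra and evaluate a character
on an element of order two.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of the following theorem of Belti\c t\u a
and Neeb \cite[Theorem~5.3]{BN08}. If the continuous homomorphisms from a
connected finite-dimensional Lie group $G$ into unit groups of FC-complete
continuous inverse algebras separate points, then $G$ is isomorphic to a closed
group of matrices (Theorem~\ref{final} below). These unit groups play the role
of general linear groups in infinite-dimensional Lie theory
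\cite[Section~VIII]{Ne06}, and the theorem says that they produce no new
connected linear groups in finite dimensions.

The case of Banach algebras is due to Luminet and Valette \cite{LV94}.
The only proof of the general case known to us is the one in \cite{BN08}.
Most of it is devoted to extending a theorem of Turovskii \cite{Tu87} on
commutativity modulo the Jacobson radical. This requires a
Kleinecke--Shirokov theorem, a spectral inclusion for inner derivations, and
the fact that the nilpotent elements of a finite-dimensional solvable Lie
subalgebra form an ideal. The last fact is obtained from root space
decompositions and a theorem on polynomially central operators in \cite{BS01}.

Our point is that the radical can be bypassed. A connected solvable Lie group
that is not linear has a central element of order two which no continuous
character detects. To handle a central element it suffices to understand
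maximal two-sided ideals, so we may work in a simple algebra. There a nonzero
common eigenvector for the adjoint action of the generators must be invertible,
because the unit group is open. Unless the algebra is $\C$, Lie's Theorem
supplies one that is not invertible (Proposition~\ref{solvable}).
The analytic input is that $[a,b]=b$ forces $b$ to be nilpotent, and the same
fact disposes of the Levi subgroup. Thus we need neither Gelfand theory nor the
integration of Lie algebra homomorphisms into infinite-dimensional groups, and
FC-completeness serves only to differentiate a continuous homomorphism.
We do not reprove the extension of Turovskii's theorem itself.

Several ingredients are borrowed. The separate treatment of the solvable radical
and a Levi subgroup, by means of the classical linearity criteria, follows
\cite{BN08}. So does the idea, which comes from Turovskii's proof, of
eliminating nilpotent eigenvectors in a quotient algebra.
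Lemma~\ref{nil}(1) is known (cf.\ \cite[Corollary~3.4]{BN08}), and our proof is
a variant of Rosenblum's resolvent argument \cite{Ro56}. For Banach algebras,
Lemma~\ref{nil}(2) is the Wintner--Wielandt theorem \cite{Wi49} and
Corollary~\ref{semisimple} is a theorem of Taylor \cite{Ta72}; see \cite{Ar22}
for a more recent use of the theorems of Taylor and Turovskii.
Generating ideals by common eigenvectors is a standard device in the theory of
enveloping algebras \cite{Di77}.

Section~2 recalls standard facts on continuous inverse algebras and on linear
groups. Section~3 treats the relation $[a,b]=b$ and semisimple Lie algebras,
and Section~4 treats solvable Lie algebras. The theorem is deduced in Section~5.
No result of \cite{BN08} is assumed.

\section{Preliminaries}

\subsection*{Continuous inverse algebras}

Associative algebras are complex and have a unit $\1\ne0$, and we identify
$z\in\C$ with $z\1$. (A real algebra is covered by passing to its
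complexification.) We write $\Ac^\times$ for the unit group of $\Ac$ and
$\sigma(a)=\{z\in\C\mid z-a\notin\Ac^\times\}$ for the spectrum of $a\in\Ac$.
Ideals are two-sided, and Lie groups are real and finite-dimensional.

\begin{definition}
A \emph{continuous inverse algebra}, or \emph{CIA}, is a Hausdorff locally
convex algebra $\Ac$ with continuous multiplication in which $\Ac^\times$ is
open and inversion is continuous. It is \emph{FC-complete} if the Cauchy
integral
\[
f(a)=\frac1{2\pi i}\oint f(z)(z-a)^{-1}\,dz
\]
around $\sigma(a)$ exists in $\Ac$ whenever $a\in\Ac$ and $f$ is holomorphic
near $\sigma(a)$.
\end{definition}

Let $\Ac$ be any CIA. Fix a balanced $0$-neighborhood $V$ with
$\1+V\subseteq\Ac^\times$. Elements of $V$ have their spectra in the open unit
disc, so all spectra are bounded, and they are closed since $\Ac^\times$ is
open. The resolvent $(z-a)^{-1}$ is holomorphic off $\sigma(a)$, and
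\begin{equation}\label{infinity}
z(z-a)^{-1}=(\1-a/z)^{-1}\longrightarrow\1\qquad(z\to\infty).
\end{equation}
Liouville's Theorem holds for $\Ac$-valued functions by the Hahn--Banach
Theorem, so $\sigma(a)\ne\emptyset$. If $\Ac$ is FC-complete, the holomorphic
functional calculus obeys the usual rules: $f\mapsto f(a)$ is a continuous
homomorphism which extends the polynomial calculus and respects composition
(see \cite{Gl02}; completeness is needed only for the existence of the
integrals).

The next two lemmas are standard. We include their proofs for convenience.

\begin{lemma}\label{permanence}
Closed unital subalgebras of a CIA, and its quotients by proper closed ideals,
are CIAs.
\end{lemma}

\begin{proof}
By translation, it suffices to check that the units form a neighborhood of $\1$
and that inversion is continuous at $\1$. For a quotient both properties hold
because the quotient map is open. For a closed unital subalgebra
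$\Bc\subseteq\Ac$ only the first is in question. Let $b\in\Bc\cap V$, and let
$\ell$ be a continuous linear functional vanishing on $\Bc$. The function
$\ell((\1-zb)^{-1})$ is holomorphic near the closed unit disc, with Taylor
coefficients $\ell(b^n)=0$, so it vanishes at $z=1$. The Hahn--Banach Theorem
gives $(\1-b)^{-1}\in\Bc$.
\end{proof}

\begin{lemma}\label{derivative}
Let $H$ be a connected Lie group with Lie algebra $\h$, let $\Ac$ be an
FC-complete CIA, and let $\eta\colon H\to\Ac^\times$ be a continuous
homomorphism. There is a homomorphism of complex Lie algebras
$\pi\colon\h_\C\to\Ac$ such that $\pi(\h_\C)$ and $\eta(H)$ generate the same
closed unital subalgebra.
\end{lemma}

\begin{proof}
Let $\gamma\colon\R\to\Ac^\times$ be a continuous homomorphism, and choose
$\varepsilon>0$ with $\gamma([0,\varepsilon])\subseteq\1+V$. For
$0\le t\le\varepsilon$ the spectrum of $\gamma(t)$ lies in the open right
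half-plane, so the principal logarithm satisfies
$\log\gamma(2t)=2\log\gamma(t)$. With
$a=\varepsilon^{-1}\log\gamma(\varepsilon)$ we obtain $\gamma(t)=e^{ta}$ for
$t=2^{-k}\varepsilon$, $k\ge0$, then for the integer multiples of these
numbers, and by continuity for all $t$. In particular $\gamma$ is smooth.

In canonical coordinates of the second kind, $\eta$ is a product of such
one-parameter groups, so it is smooth. Let $\pi$ be the complex linear
extension of its differential at the identity. Then
$\eta(\exp tx)=e^{t\pi(x)}$ for $x\in\h$. Differentiating
\[
e^{s\pi(x)}e^{t\pi(y)}e^{-s\pi(x)}=\eta\bigl(\exp(t\,e^{s\ad x}y)\bigr)
\qquad(x,y\in\h)
\]
at $t=0$ and then at $s=0$ gives $[\pi(x),\pi(y)]=\pi([x,y])$. The last
assertion holds because $\exp\h$ generates $H$ and
\[
\pi(x)=\lim_{t\to0}\frac{\eta(\exp tx)-\1}{t},\qquad
\eta(\exp x)=\sum_{n\ge0}\frac{\pi(x)^n}{n!}.\qedhere
\]
\end{proof}

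\subsection*{Linear Lie groups}

A Lie group is \emph{linear} if it is isomorphic to a closed subgroup of some
$\GL_n(\R)$. For a connected group this is equivalent to having a faithful
continuous finite-dimensional representation (\cite{Go50}; see also
\cite{Dj76}). Like the proof in \cite{BN08}, ours relies on the classical
criteria for the existence of such a representation.

\begin{theorem}\label{classical}
\leavevmode
\begin{itemize}
\item[(a)] A connected Lie group is linear if its solvable radical and a Levi
subgroup are linear.
\item[(b)] A connected semisimple Lie group is linear if its continuous
finite-dimensional representations separate points.
\item[(c)] Let $R$ be a connected solvable Lie group with Lie algebra $\fr$.
Let $\fz$ be the center of $\fr$ and $\ft$ the Lie algebra of a maximal torus
of $R$. If $[\fr,\fr]\cap\fz\cap\ft=\{0\}$, then $R$ is linear.
\end{itemize}
\end{theorem}

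For (a) see \cite[XVIII.4.2]{Ho65}, and for (b) see \cite{Go50} or
\cite[XVII.3.3]{Ho65}. Part (c) is Malcev's criterion
(cf.\ \cite[XVIII.3.2]{Ho65}) in the form given by Nahlus \cite{Na97}.

\section{Nilpotent commutators}

\begin{lemma}\label{nil}
Let $a,b$ be elements of a CIA.
\begin{itemize}
\item[(1)] If $[a,b]=b$, then $b$ is nilpotent.
\item[(2)] $[a,b]\ne\1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose an integer $n\ge1$ for which $\sigma(a)$ and $\sigma(a)+n$ are
disjoint. From $ab=b(a+\1)$ we get $(z-a)b^n=b^n(z-n-a)$. Hence the formulas
\[
F(z)=
\begin{cases}
(z-a)^{-1}b^n, & z\notin\sigma(a),\\
b^n(z-n-a)^{-1}, & z\notin\sigma(a)+n,
\end{cases}
\]
agree where both apply, and they define an entire function. By
\eqref{infinity}, $zF(z)\to b^n$ as $z\to\infty$. Liouville's Theorem gives
$F=0$, so $b^n=0$.

(2) If $[a,b]=\1$, then $[ba,b]=b$, so $b$ is nilpotent. For the least $n\ge1$
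with $b^n=0$ we get the contradiction $0=[a,b^n]=nb^{n-1}$.
\end{proof}

\begin{corollary}\label{semisimple}
Let $\pi$ be a homomorphism of a finite-dimensional complex semisimple Lie
algebra $\s$ into a CIA. Then $\pi(\s)$ generates a finite-dimensional unital
subalgebra.
\end{corollary}

\begin{proof}
The set $E=\{y\in\s\mid [x,y]=y\text{ for some }x\in\s\}$ is invariant under
all automorphisms of $\s$, so its span is an ideal. This ideal contains the root
vectors and therefore equals $\s$. Choose a basis $y_1,\dots,y_d$ of $\s$
in $E$. By the Poincar\'e--Birkhoff--Witt Theorem, the subalgebra in question is
spanned by the monomials $\pi(y_1)^{k_1}\cdots\pi(y_d)^{k_d}$. By
Lemma~\ref{nil}(1), only finitely many of them are nonzero.
\end{proof}

\section{Commutativity modulo maximal ideals}

\begin{proposition}\label{solvable}
Let $\Ac$ be a CIA containing a finite-dimensional complex solvable Lie
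subalgebra $\fr$ which generates a dense unital subalgebra $\Ac_0$. Then every
maximal ideal $\Mc$ of $\Ac$ is the kernel of a continuous unital homomorphism
$\Ac\to\C$.
\end{proposition}

\begin{proof}
The closure of $\Mc$ misses the open set $\Ac^\times$, so $\Mc$ is closed by
maximality. By Lemma~\ref{permanence} we may pass to $\Ac/\Mc$ and assume that
$\Ac$ is simple. We may also add $\C\1$ to $\fr$. It suffices to show that
$\fr=\C\1$, for then $\Ac=\C\1$.

Suppose not. Lie's Theorem, applied to the adjoint action on $\fr/\C\1$, gives
$y\in\fr\setminus\C\1$ and linear forms $\lambda,\mu$ on $\fr$ with
$[a,y]=\lambda(a)y+\mu(a)\1$ for $a\in\fr$. By Lemma~\ref{nil}(2), $\mu$
vanishes on $\ker\lambda$, so $\mu=c\lambda$ for some $c\in\C$. After replacing
$y$ by $y+c$ we have
\begin{equation}\label{eigen}
[a,y]=\lambda(a)y\qquad(a\in\fr).
\end{equation}
If $\lambda\ne0$, then $y$ is nilpotent by Lemma~\ref{nil}(1). If $\lambda=0$,
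we subtract from $y$ a point of its spectrum, which preserves \eqref{eigen}.
In both cases $y$ is now nonzero and not invertible.

By \eqref{eigen} we have $ay=y(a+\lambda(a))$ and $ya=(a-\lambda(a))y$ for
$a\in\fr$. Hence $\Ic=\Ac_0y=y\Ac_0$ is an ideal of $\Ac_0$. Its closure is a
nonzero ideal of $\Ac$, so it is all of $\Ac$. Thus $\Ic$ meets the open set
$\Ac^\times$, which means that some unit has the form $py=yq$. Then $y$ has a
left and a right inverse, a contradiction.
\end{proof}

\section{Linearity of Lie groups}

\begin{definition}
Following \cite{BN08}, we say that a Lie group is \emph{CIA-linear} if it admits
an injective continuous homomorphism into the unit group of an FC-complete CIA.
\end{definition}

\begin{theorem}[Belti\c t\u a--Neeb]\label{final}
Let $G$ be a connected Lie group. Each of the following conditions implies the
other two.
\begin{itemize}
\item[(1)] $G$ is CIA-linear.
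\item[(2)] For every $g\ne1$ in $G$ there are an FC-complete CIA $\Ac$ and a
continuous homomorphism $\eta\colon G\to\Ac^\times$ with $\eta(g)\ne\1$.
\item[(3)] $G$ is linear.
\end{itemize}
\end{theorem}

\begin{proof}
Since $M_n(\C)$ is an FC-complete CIA, we have
(3)~$\Rightarrow$~(1)~$\Rightarrow$~(2). Assume (2). Let $R$ be the solvable
radical of $G$ and $S$ a Levi subgroup, each with its Lie group topology, and
let $\fr$ and $\s$ be their Lie algebras. By Theorem~\ref{classical}(a) it is
enough to prove that $S$ and $R$ are linear.

\smallskip
\textbf{Step 1:} $S$ is linear.

Let $1\ne g\in S$ and choose $\eta$ as in (2). Finite-dimensional subspaces of
$\Ac$ are closed, so Lemma~\ref{derivative} and Corollary~\ref{semisimple} show
that $\eta(S)$ lies in a finite-dimensional unital subalgebra. Left
multiplication on this subalgebra is a continuous representation of $S$ in
which $g$ acts nontrivially. Now apply Theorem~\ref{classical}(b).

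\smallskip
\textbf{Step 2:} $R$ is linear.

Otherwise Theorem~\ref{classical}(c) provides
$0\ne x\in[\fr,\fr]\cap\fz\cap\ft$. The closure $K$ of $\exp(\R x)$ is a
nontrivial central torus of $R$, so it contains an element $g$ of order two.
Since $x\in[\fr,\fr]$, every continuous homomorphism $R\to\C^\times$ is trivial
on $K$.

Choose $\eta$ as in (2) with $u=\eta(g)\ne\1$, and let $\Bc$ be the closed
unital subalgebra generated by $\eta(R)$. By Lemmas~\ref{permanence}
and~\ref{derivative}, $\Bc$ satisfies the hypotheses of
Proposition~\ref{solvable}. The element $\1+u$ is central in $\Bc$, and it is
not invertible because $(\1+u)(\1-u)=0$. It therefore lies in a maximal ideal
of $\Bc$, and Proposition~\ref{solvable} gives a continuous unital homomorphism
$\chi\colon\Bc\to\C$ with $\chi(u)=-1$. Then $\chi\circ\eta|_R$ is a continuous
homomorphism $R\to\C^\times$ which is nontrivial on $K$, a contradiction.
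\end{proof}

\end{document}
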